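\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Straightening invariant tensors for the spin representation of $\fso(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Westbury's theorem that a certain finitely
presented pivotal category over $\bZ[\delta]$ becomes, over $\bQ(q)$, the
category of tensor powers of the spin representation of $U_q(B_3)$. The
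proof gives a basis as soon as $\delta$ is inverted. We also show that
there is no basis unless $\delta$ is inverted.

\medskip\noindent\emph{Key words:} invariant tensors, pivotal category,
straightening, Dyck paths
\end{abstract}

\section{Introduction}
In this paper we give a new proof of the main theorem of \cite{West}.
Following Kuperberg's treatment of the Lie algebras of rank two in
\cite{Kup}, Westbury defines a $\bZ[\delta]$-linear pivotal category
$\cD$ by one trivalent vertex and finitely many relations. His theorem
is that, with $\delta=q+q^{-1}$, the category $\cD\otimes\bQ(q)$ is
isomorphic to the category $\cT$ of tensor powers of the spin
representation $\Delta$ of $U_q(B_3)$. In this sense $\cD$ is an
integral form of $\cT$.

The proof in \cite{West} passes through an auxiliary tower of finitely
presented algebras. It uses the classification of small representations
of the three string braid group to check the relations, and an earlier
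description of a quotient of the tower to prove surjectivity. The
spanning set on which injectivity depends is asserted without a
reduction procedure. Since then the centraliser algebras of spin
representations of any rank have been related to the algebras
$U'_q(\fso_m)$ in \cite{Wen1,Wen2}, and studied by diagrams in
\cite{BER1,MS}. Bodish, Elias and Rose \cite{BER2} have now given a
presentation over $\mathbb{C}(q)$ for every $\fso(2n+1)$. It has one
type of edge for each fundamental representation, so in rank three it
is a different presentation from Westbury's.

None of these results is used here. We apply a pyramid of two string
diagrams, each with a label $0$, $1$, $2$ or $3$, to a row of cups.
These elements span. One rule lowers any label which exceeds a label
directly beneath it. The labellings which remain correspond to triples
of nested Dyck paths, and each triple is the leading term of the
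corresponding tensor. This proves injectivity and surjectivity together.
The relations are verified by hand from four eigenvalues. The only
input from quantum groups is the list of textbook facts in
\S\ref{reps}.

Several of the ideas have earlier sources. Triangular arrays with entries
at most three, the reduction of words of length three and the removal of
caps by a partial trace all occur in \cite{West}, although the words
attached to the arrays there differ from ours. The view of the operator
$H$ below as a deformed Clifford element is Wenzl's. Our $X$, $Y$, $U$
are multiples of the divided powers of \cite{BER1}. The straightening
rule is modelled on the higher order Serre relations
\cite[Chapter 7]{Lus}, and the basis on monomial bases of Demazure
modules; see \cite{Lit}, and \cite{DEKM} for the indexing by plane
partitions. Leading terms of webs are used in \cite{KK}.

The paper is arranged as follows. In \S\ref{diagrams} we recall the
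presentation. In \S\ref{straight} we find the spanning set. In
\S\ref{reps} we list the facts we need about representations and count
the invariant tensors. In \S\ref{comp} we construct the functor and prove
the theorem. We obtain in addition that the morphism modules of $\cD$ are
finitely generated, and are free once $\delta$ is inverted. It is
asserted in \cite[\S6]{West} that the endomorphism algebras are already
free over $\bZ[\delta]$. In \S\ref{torsion}, which is not needed for the
theorem, we show that this further assertion fails for four strings.

\section{Diagrams}\label{diagrams}
Let $R=\bZ[\delta]\subset\bQ(q)$ and $[k]=(q^k-q^{-k})/(q-q^{-1})\in R$.
Put
\[ \kappa=\frac{[2]^2[6]}{[3]}=\delta^3(\delta^2-3),\qquad
\nu=\frac{[10]}{[5][2]}=(\delta^2-2)(\delta^2-3)-1 . \]

A \emph{diagram} is a graph drawn in a rectangle, up to isotopy, with its
ends on the top and bottom sides. Edges are single or double, closed
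loops are allowed, and each internal vertex lies on two single half-edges
and one double half-edge. A double edge joining two internal vertices is
a \emph{rung}. The product $fg$ is $f$ drawn above $g$, so that $g$ acts
first, and $f\otimes g$ is $f$ drawn to the left of $g$.

Write $s$ and $v$ for a single and a double boundary point, and $\cu$ and
$\ca$ for the single cup and cap. Let $\iota\colon v\to ss$ and
$\gamma\colon s\to sv$ be two rotations of the vertex, and put
$G=1_s\otimes\gamma\colon ss\to ssv$. On two single strings let
$U=\cu\ca$, let $H$ be two vertical strings joined by a horizontal rung,
and let $K$ be $H$ turned through a right angle. Put
\[ X=1+H,\qquad Y=U+K . \]
The quarter turn $f\mapsto f'$ exchanges $1$ with $U$, $H$ with $K$ and
$X$ with $Y$. A subscript $i$ means that a diagram is placed in positions
$i$ and $i+1$, with vertical strings elsewhere.

\begin{defn}\label{pres}
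Take $R$-linear combinations of diagrams modulo the following local
relations. The basic relations are:
\begin{enumerate}
\item[(B1)] an empty single loop is $\kappa\nu$, and an empty double loop
is $[7]\nu$;
\item[(B2)] a monogon or triangle with only single sides is zero;
\item[(B3)] a bigon with two single sides is $\kappa$ times a double
edge, and a bigon with one side of each kind is $[7]$ times a single
edge;
\item[(B4)] $H\iota=-[5]\iota$.
\end{enumerate}
The two square relations, the pentagon relation and the hexagon relation
are
\begin{align}
X^2&=\delta^2X+[4]Y, \label{sq1}\\
H_1G\iota&=[3]\,G\iota+\delta^2\,(\cu\otimes1_v), \label{sq2}\\
X_1GX&=-\delta\,(Y_1G+GY), \label{pent}\\
X_1Y_2X_1&=X_2Y_1X_2. \label{hex}
\end{align}
Then $\cD$ is the full subcategory on the objects $s^m$, which we denote
by $m$.
\end{defn}

Expanding $X$ and $Y$ gives the relations of \cite[\S2]{West}. The
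figures in the arXiv version have two misprints: the first two
coefficients in the first square relation are interchanged, and one term
on the left of the hexagon relation is a copy of a term on the right.
Equations \eqref{sq1} and \eqref{hex} agree with the algebraic forms of
these two relations in \cite[\S3]{West}.

The mirror image of each relation is a rotation of that relation. So
identities in $\cD$ may be reflected from left to right, and words in
$U_i,K_i,H_i$ may be reversed.

\section{Straightening}\label{straight}
In this section we find a spanning set for $W_n=\Hom_\cD(0,2n)$. Put
\[ E^{(0)}=1,\qquad E^{(1)}=H,\qquad E^{(2)}=Y,\qquad E^{(3)}=U, \]
and let $A$ be their span, which is also the span of $1,H,K,U$. It is an
algebra, by the basic relations and \eqref{sq1}. Its copies $A_i$ and
$A_j$ commute if $|i-j|>1$.

\subsection{Three strings}
For $f,g\in A$, isotopy gives
\begin{equation}\label{iso}
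f_1\cu_2=f'_2\cu_1,\qquad f_1U_2g_1=f'_2U_1g'_2,\qquad
U_1f_2=U_1U_2f'_1 .
\end{equation}
A word $f_1g_2h_1$ with $f,g,h\in\{H,K\}$ has one internal face. Applying
(B2), \eqref{sq2} or \eqref{pent} to this face gives
\begin{align}
K_1H_2K_1&=0, \label{a}\\
H_1H_2K_1&=[3]H_2K_1+\delta^2U_1H_2, \label{b}\\
K_1K_2K_1&=[3]K_1U_2K_1+\delta^2K_1, \label{c}\\
X_1H_2X_1&=-\delta\,(Y_1H_2+H_2Y_1), \label{d}\\
X_1Y_2K_1&=-\delta\,(X_2+Y_1U_2)K_1. \label{e}
\end{align}

\begin{lem}\label{braid}
$A_1A_2A_1=A_2A_1A_2$.
\end{lem}
\begin{proof}
Let $B=A_1A_2+A_2A_1+A_1U_2A_1$. By \eqref{iso}, $B$ is unchanged when the
subscripts are exchanged, and it contains every word $f_1g_2h_1$ in which
some letter is $1$ or $U$. By \eqref{a}--\eqref{e} and their reverses it
contains all the words $f_1g_2h_1$ in $H$ and $K$ except possibly
$H_1K_2H_1$. Hence $A_1A_2A_1=B+R\,X_1Y_2X_1$. Reflect this and use
\eqref{hex}.
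\end{proof}

The next lemma is the straightening rule.

\begin{lem}\label{serre}
Invert $\delta$, and put $N_k=\sum_{j<k}E_1^{(j)}A_2A_1$. If $k>l$ then
$E_1^{(k)}E_2^{(l)}\in N_k$.
\end{lem}
\begin{proof}
The case $l=0$ holds because $A_1\subset N_1$. The case $(k,l)=(2,1)$ is
\eqref{d} and the case $(3,1)$ is \eqref{b}. It remains to show that
$U_1Y_2\in N_3$. We know that $N_3$ contains $Y_1A_2A_1$ and $U_1X_2$.
Substitute $K_1=Y_1-U_1$ in the reverse of \eqref{e}. Modulo $N_3$ this
gives
\[ U_1Y_2X_1\equiv-\delta\,U_1(X_2+U_2Y_1)=-2\delta\,U_1X_2\equiv0 . \]
On the other hand, by \eqref{iso} and \eqref{sq1},
\[ U_1Y_2X_1=U_1U_2X_1^2=\delta^2U_1Y_2+[4]U_1X_2\equiv\delta^2U_1Y_2 .
\qedhere \]
\end{proof}

\subsection{Pyramids}
\begin{defn}\label{pyr}
The \emph{pyramid} $P_n$ is the set of \emph{cells}
\[ (i,h),\qquad 1\le h\le n-1,\quad i=h+1,\,h+3,\,\dots,\,2n-h-1 . \]
We call $i$ the column and $h$ the row. The pyramid is partially ordered
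so that, for $h>1$, the cell $(i,h)$ covers the two cells $(i\pm1,h-1)$.
A \emph{labelling} is a map $a\colon P_n\to\{0,1,2,3\}$. It is
\emph{standard} if $a(x)\le a(y)$ whenever $x$ covers $y$. For any
labelling put
\[ w_a=\Bigl(\prod_{(i,h)\in P_n}E_i^{(a(i,h))}\Bigr)\,\cu^{\otimes n}
\in W_n, \]
where smaller cells act before larger ones.
\end{defn}

The columns of incomparable cells differ by at least two, so $w_a$ is well
defined. For example, for $n=3$ the standard labellings give the thirty
elements $E_3^{(k)}E_2^{(l)}E_4^{(m)}\cu^{\otimes3}$ with
$k\le\min(l,m)$.

Let $S_n$ be the $R$-span of all the $w_a$; in particular $S_0$ is spanned
by the empty diagram. It is invariant under reflection from left to right.
Removing the right hand slope of $P_n$ leaves $P_{n-1}$, so
\begin{equation}\label{rec}
S_n=A_nA_{n+1}\cdots A_{2n-2}\,(S_{n-1}\otimes\cu).
\end{equation}

\begin{prop}\label{span}
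For all $n\ge0$ we have $S_n=W_n$.
\end{prop}
\begin{proof}
First we show that $A_iS_n\subset S_n$ for $1\le i\le 2n-1$, by induction
on $n$. For $n=1$ this follows from the basic relations. Let $n>1$. By
reflection we may assume that $i\ge n$, and we use \eqref{rec}. The case
$i=n$ is immediate. If $n<i\le2n-2$ then Lemma \ref{braid} gives
\[ A_i\,(A_n\cdots A_{2n-2})=(A_n\cdots A_{2n-2})\,A_{i-1}, \]
and $A_{i-1}$ preserves $S_{n-1}$. Finally $A_{2n-1}$ commutes with
$A_n,\dots,A_{2n-3}$ and is then absorbed, since
$A_{2n-2}\cu_{2n-1}=A_{2n-1}\cu_{2n-2}$ by \eqref{iso}.

Next we consider cups and caps. By \eqref{rec} we have
$\cu_{2n-1}S_{n-1}\subset S_n$. We also have
$\ca_{2n-1}S_n\subset S_{n-1}$. This is (B1) for $n=1$. For $n>1$ the cap
commutes with $A_n,\dots,A_{2n-3}$, which preserve $S_{n-1}$, and
$\ca_{2n-1}A_{2n-2}\cu_{2n-1}$ consists of scalars by the basic relations.
The identities $\cu_i=U_i\cu_{i+1}$ and $\ca_i=\ca_{i+1}U_i$ extend both
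inclusions to cups and caps in any position.

A diagram in $W_n$ with no closed double loop is a product of cups, caps
and diagrams $H_i$: make each rung short and horizontal, and put the rest
in general position. So it lies in $S_n$. In an arbitrary diagram an
innermost double loop therefore encloses a scalar, and so the double loops
can be removed one at a time by (B1).
\end{proof}

\begin{prop}\label{std}
The elements $w_a$ with $a$ standard span $W_n[\delta^{-1}]$ over
$R[\delta^{-1}]$.
\end{prop}
\begin{proof}
Consider first a labelling $a$ of $P_m$, $m\ge3$, in which the apex has
label $k$ and covers a cell with label $l<k$. We claim that $w_a$ is a
combination of elements $w_b$ whose apex label is less than $k$. By
reflection we may assume that the cell labelled $l$ is the one on the
right. Then
\[ w_a\in E_m^{(k)}E_{m+1}^{(l)}M,\qquad\text{where }
M=A_{m+2}\cdots A_{2m-2}\,(S_{m-1}\otimes\cu). \]
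We have $A_mM\subset M$, since $A_m$ commutes with
$A_{m+2},\dots,A_{2m-2}$ and preserves $S_{m-1}$. So Lemma \ref{serre}
gives $w_a\in\sum_{j<k}E_m^{(j)}A_{m+1}M$, which is the claim.

Now let $a$ be a labelling of $P_n$ with $a(x)>a(y)$, where $x$ covers
$y$. The cells less than or equal to $x$ form a pyramid with apex $x$,
standing on consecutive cups, and we may let these cells act first. The
claim writes $w_a$ as a combination of elements $w_b$ such that
$b(x)<a(x)$ and $b$ agrees with $a$ outside this pyramid. Each such $b$
precedes $a$ in the lexicographic order in which the rows are read from
the top down. The result follows by induction on this order.
\end{proof}

\section{Representations}\label{reps}
We work with finite dimensional representations of type $1$ of $U_q(B_3)$
over $\bQ(q)$, where $q$ is the parameter of the short simple root. The
spin representation $\Delta$ has the eight weights
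$\frac12(\pm1,\pm1,\pm1)$. The vector representation $V$ has the weights
$0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$. For $0\le k\le3$ let
$\Lambda^k$ be the irreducible representation with highest weight
$\epsilon_1+\dots+\epsilon_k$, so that $\Lambda^1=V$. The category $\cT$
has objects $m\ge0$, and its morphisms are the intertwiners between the
representations $\Delta^{\otimes m}$.

We use the following standard facts; see \cite[Chapter 5]{Jan} and
\cite[\S2]{LR}.
\begin{enumerate}
\item[(F1)] Representations are direct sums of absolutely irreducible
ones, and tensor products decompose as for $\fso(7)$. Tensoring with
$\Delta$ adds each weight of $\Delta$ to the highest weight and keeps the
dominant results. In particular
$\Delta\otimes\Delta=\bigoplus_{k=0}^3\Lambda^k$. Also $\Lambda^j$ occurs
in $\Lambda^k\otimes V$ only if $|j-k|=1$ or $j=k=3$.
\item[(F2)] The category of representations is spherical. The objects
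$\Delta$ and $V$ are symmetrically self-dual, with quantum dimensions
$\kappa\nu$ and $[7]\nu$.
\item[(F3)] After $q^{1/2}$ is adjoined the category is braided. The
braiding $\sigma$ of $\Delta\otimes\Delta$ acts on $\Lambda^k$ by
$\pm q^{c(\Lambda^k)/2-c(\Delta)}$, where $c$ is the Casimir value
$(\lambda,\lambda+2\rho)$ and the sign is that of the classical flip.
Here $c(\Delta)=21/2$, the values $c(\Lambda^k)$ are $0,12,20,24$ and the
signs are $+,-,-,+$.
\item[(F4)] There are weight bases of $\Delta$ and $V$ in which they
specialise at $q=1$ to the classical representations. So a non-zero
intertwiner between their tensor products, multiplied by a suitable power
of $q-1$, specialises to a non-zero intertwiner for $\fso(7)$.
\end{enumerate}

A tensor product of $2n$ basis vectors of $\Delta$ is recorded by a
\emph{triple} $(p_1,p_2,p_3)$ of paths $p_r\colon\{0,\dots,2n\}\to\bZ$.
Here $p_r(0)=0$, and the $i$-th step of $p_r$ is $\pm1$ according to the
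sign of the $r$-th coordinate of the $i$-th weight. If $p_r$ has a local
minimum at $i$, then to \emph{raise} it at $i$ is to add $2$ to $p_r(i)$.
This adds one to the \emph{area} $\frac12\sum_{r,i}p_r(i)$.

Draw each cell $(i,h)$ as a diamond centred at the point $(i,h)$, so that
$P_n$ rests on the zigzag path $0,1,0,1,\dots,0$. Taking upper boundaries
identifies the order ideals of $P_n$ with the Dyck paths of length $2n$.
Raising a Dyck path at $i$ adds a cell in column $i$ to its ideal. For a
standard labelling $a$, let $t_a$ be the triple in which $p_r$ corresponds
to the ideal $\{x: a(x)\ge r\}$.

\begin{lem}\label{count}
The dimension of $\Hom_\cT(0,2n)$ is the number of standard labellings of
$P_n$.
\end{lem}
\begin{proof}
By (F1) it is the number of triples ending at zero with
$p_1\ge p_2\ge p_3\ge0$. These are exactly the triples $t_a$.
\end{proof}

\section{Comparison}\label{comp}
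In this section we evaluate diagrams as tensors and show that the standard
elements $w_a$ become a basis.

Choose self-dualities of $\Delta$ and $V$ and a non-zero intertwiner
$\Delta\otimes\Delta\to V$. By (F2) these assign an intertwiner to each
diagram, compatibly with isotopy, composition and tensor product. The
bigon with two single sides is non-zero, because $V$ occurs just once in
$\Delta\otimes\Delta$. We rescale the self-duality of $V$ so that its
value is $\kappa$.

\begin{prop}\label{functor}
The relations of Definition \ref{pres} hold for these intertwiners. So
evaluation is a strict pivotal functor $\cD\to\cT$.
\end{prop}
\begin{proof}
Relation (B1) is part of (F2), and (B2) holds because $V$ and
$V^{\otimes3}$ have no invariants. Closing up either bigon gives the same
theta graph, with value $\kappa[7]\nu$. Hence the second bigon is $[7]$,
which proves (B3).

Next we find the eigenvalues of $H$. By (F3), the eigenvalues of
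$\tau=q^{-1/2}\sigma$ on $\Lambda^0,\dots,\Lambda^3$ are
$q^{-11},-q^{-5},-q^{-1},q$. Those of $U$ are $\kappa\nu,0,0,0$ and those
of $K$ are $0,\kappa,0,0$. Since $\delta([11]+1)=[3]\kappa\nu$ and
$\delta([5]-1)=\kappa$, we have
\[ K-[3]U=\delta\Bigl(\frac{\tau-\tau^{-1}}{q-q^{-1}}-1\Bigr). \]
A quarter turn exchanges $\sigma$ and $\sigma^{-1}$, and so it gives
\[ H-[3]=\delta\Bigl(\frac{q^{-1}\tau^{-1}-q\tau}{q-q^{-1}}-U\Bigr). \]
Thus $H$ acts on $\Lambda^1,\Lambda^2,\Lambda^3$ by $[3]-[2][4]=-[5]$, by
$[3]$ and by $[3]-[2]^2=-1$. This proves (B4). On $\Lambda^0$ it acts by
$[7]$, by (B3). So the eigenvalues $x_k$ of $X$ and $y_k$ of $Y$ are
\begin{equation}\label{table}
\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
x_k&\delta^2(\nu+1)&-\kappa/\delta&\delta^2&0\\
y_k&\kappa\nu&\kappa&0&0
\end{array}
\end{equation}
They satisfy $x_k(x_k-\delta^2)=[4]y_k$, because
$[4]\kappa=\delta^4(\delta^2-2)(\delta^2-3)$. This is \eqref{sq1}.

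By (F1), the component of $G$ from $\Lambda^j$ to $\Lambda^k\otimes V$
vanishes unless $|j-k|=1$ or $j=k=3$. In each of these cases the table
gives $x_jx_k=-\delta(y_j+y_k)$. This is \eqref{pent}.

Similarly $G\iota$ has components only in $\Lambda^0\otimes V$ and
$\Lambda^2\otimes V$. The first is
$(\kappa\nu)^{-1}U_1G\iota=\nu^{-1}(\cu\otimes1_v)$. The operator
$H_1-[3]$ multiplies it by $[7]-[3]=\delta^2\nu$ and kills the second.
This is \eqref{sq2}.

The hexagon relation follows from the others. Relation \eqref{pent} gives
\eqref{d} and its rotation through a half turn. Together with \eqref{sq1}
these say that, for $\{i,j\}=\{1,2\}$,
\[ X_iX_jX_i=\delta^2X_i+\delta^3Y_i-\delta\,(Y_iX_j+X_jY_i). \]
Using \eqref{sq1} once more we get
\begin{align*}
(X_1X_2X_1)X_2&=\delta^2X_1X_2-\delta[4]Y_1Y_2-\delta X_2Y_1X_2,\\
X_1(X_2X_1X_2)&=\delta^2X_1X_2-\delta[4]Y_1Y_2-\delta X_1Y_2X_1,
\end{align*}
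and \eqref{hex} follows.
\end{proof}

\begin{lem}\label{raise}
Let $t$ be a triple. Then $E_i^{(k)}t$ is a combination of triples whose
area exceeds that of $t$ by at most $k$. Those for which the excess is $k$
are obtained by raising $k$ different paths of $t$ at $i$, and every
triple obtained in this way has non-zero coefficient.
\end{lem}
\begin{proof}
By \eqref{sq1} and \eqref{table}, the operator $E^{(k)}$ is a polynomial
in $H$ of degree exactly $k$. So it suffices to prove the lemma for
$H_i^k$. The operator $H$ is a composite
$\Delta\otimes\Delta\to\Delta\otimes V\otimes\Delta\to\Delta\otimes\Delta$
which transfers a weight of $V$ from one factor to the other. Hence each
term of $H_it$ is $t$, or is obtained from $t$ by raising or lowering one
path at $i$. This proves everything except the last assertion.

For that we put $q=1$. By (F4), each of the two vertices of $H$
specialises, after rescaling, to Clifford multiplication. So the part of
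$H$ which raises paths specialises, after rescaling, to
$\sum_{r=1}^3\psi_r\otimes\psi_r^*$, where $\psi_r$ and $\psi_r^*$ are the
creation and annihilation operators of weights $\epsilon_r$ and
$-\epsilon_r$. The $r$-th summand raises $p_r$ with non-zero coefficient
whenever $p_r$ can be raised. The three summands commute, because the
$\psi_r$ anticommute and so do the $\psi_r^*$. Therefore the $k!$ orders in
which $k$ given paths can be raised all contribute the same non-zero
amount.
\end{proof}

\begin{prop}\label{indep}
The tensors $w_a$ with $a$ standard are linearly independent over
$\bQ(q)$.
\end{prop}
\begin{proof}
Put $|a|=\sum a(i,h)$ and $\|a\|=\sum h\,a(i,h)$. Let $a$ and $b$ be
standard. We examine the coefficient of $t_b$ in $w_a$.

The tensor $\cu$ pairs each weight of $\Delta$ with its negative, with
non-zero coefficient. So $\cu^{\otimes n}$ is a non-zero multiple of the
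triple $t_0$ of zigzags, plus triples of smaller area. The area of $t_b$
exceeds that of $t_0$ by $|b|$. By Lemma \ref{raise}, the coefficient is
zero if $|b|>|a|$. If $|b|=|a|$, it is a sum of non-zero terms, one for
each way of passing from $t_0$ to $t_b$ in which the factor at each cell
$x$ raises $a(x)$ different paths.

Suppose that $|b|=|a|$, and let the factors act row by row. A factor in
row $h$ can only add cells in rows at most $h$. This follows by induction
on $h$: a new cell above the first row rests on cells in the adjacent
columns, and these were added by factors in rows below $h$. So the sum is
empty if $\|b\|>\|a\|$. If $\|b\|=\|a\|$, then the factor at each $x$ must
add the cell $x$ itself. This forces $b=a$, and the factor at $x$ must
raise $p_1,\dots,p_{a(x)}$. These moves are possible because $a$ is
standard, so for $b=a$ the sum has exactly one term.

List the standard labellings so that the pairs $(|a|,\|a\|)$ weakly
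increase in lexicographic order. We have shown that the matrix of
coefficients is triangular with non-zero diagonal.
\end{proof}

\begin{thm}\label{main}
Evaluation is an isomorphism of strict pivotal categories
$\cD\otimes_R\bQ(q)\to\cT$. Each module $\Hom_\cD(l,m)$ is finitely
generated over $R$ and becomes free when $\delta$ is inverted. The
elements $w_a$ with $a$ standard are a basis of $W_n[\delta^{-1}]$.
\end{thm}
\begin{proof}
The functor is the identity on objects and commutes with bending strings,
so it suffices to consider morphisms $0\to m$. If $m$ is odd there are no
diagrams, and $\Delta^{\otimes m}$ has no vector of weight zero. Let
$m=2n$. The module $W_n$ is finitely generated by Proposition \ref{span}.
The standard $w_a$ span $W_n[\delta^{-1}]$ by Proposition \ref{std}, and
their images are a basis of $\Hom_\cT(0,2n)$ by Proposition \ref{indep}
and Lemma \ref{count}.
\end{proof}

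In particular the image of $\cD$ is a $\bZ[\delta]$-form of $\cT$ with
finitely generated morphism modules, and the kernel of $\cD\to\cT$
consists of the morphisms killed by a power of $\delta$.

\section{Torsion}\label{torsion}
Finally we show that this kernel is not zero. So the inversion of $\delta$
in Theorem \ref{main} cannot be avoided.

\begin{prop}
The $R$-module $W_4\cong\End_\cD(4)$ has non-zero torsion. In particular
it is not free.
\end{prop}
\begin{proof}
The rank of $W_4$ is the number of triples of nested Dyck paths of length
eight. By \cite{SCV} this is
$\prod_{1\le i\le j\le3}(i+j+6)/(i+j)=330$. We show that the abelian group
$W_4/\delta W_4$ has rank at least $334$. Then the localisation of $W_4$
at $(\delta)$ is a finitely generated module over a discrete valuation
ring which is not free, and so it has torsion.

To \emph{erase} a rung is to delete it and smooth its two ends. If $T$ is
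a set of rungs of a diagram $D$, let $D^T$ be the sum of the $2^{|T|}$
diagrams $D\setminus J$ obtained by erasing a subset $J$ of $T$. Write
$\widehat D$ for $D^T$ when $T$ is the set of all rungs. The elements
$\widehat D$ are a basis of the free abelian group on diagrams, by
unitriangularity. Inclusion and exclusion gives
\begin{equation}\label{incl}
D^T=\sum_{J\cap T=\emptyset}(-1)^{|J|}\,\widehat{D\setminus J}.
\end{equation}
Call an internal face \emph{small} if it is a disc with at most three
single sides and at most two double sides. A \emph{flip} exchanges the
single and double sides of a hexagonal face in which they alternate.

Now put $\delta=0$, so that $\kappa=[4]=0$ and $[3]=-[5]=[7]=-1$. A double
loop has the value $-5$, and no other relation now creates or destroys
one. So we may delete all double loops, with a factor $-5$ for each. The
hexagon relation equates $D^T$ with the corresponding sum for a flip of
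$D$, where $T$ is the set of double sides of the hexagon. Each remaining
relation reads $D^T=0$, where $T$ is the set of double sides of a small
face of $D$. This face stays small when rungs outside $T$ are erased. By
\eqref{incl}, all the relations therefore lie in the span of the elements
$\widehat D$ where $D$ has a small face, and the differences
$\widehat D_1-\widehat D_2$ where $D_1$ and $D_2$ differ by a flip. Call
an equivalence class of diagrams under flips \emph{good} if no member has
a small face. Then the rank of $W_4/\delta W_4$ is at least the number of
good classes.

To construct good classes, join eight points on a circle in pairs by
chords in general position, and replace each crossing by $H$ or $K$. The
numbers of pairings with $0,1,2,3,4$ crossings are $14,28,28,20,10$; see
\cite{Rio}. We use only these pairings.

If no three chords cross each other, then every internal face has at least
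four single sides. So each choice of replacements gives a good class with
one member.

If three chords cross each other, then the fourth cuts off either none or
one of their six ends. This gives eight pairings with three crossings and
eight with four. In each the only internal face is a triangle. Replace its
three corners so that it becomes a hexagon, and replace the fourth
crossing, if there is one, in either way. Each choice gives a good class
with two members.

These classes are distinct. Contracting the rungs recovers the pairing,
and a flip changes neither the pairing nor the replacement made away from
the hexagon. Their number is
\[ 14+28\cdot2+28\cdot4+(12\cdot8+8)+(2\cdot16+8\cdot2)=334. \qedhere \]
\end{proof}

\end{document}
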